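\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{On exact asymptotics and critical dimension in quantization of Gaussian random functions with almost regular spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n(\varepsilon)$ be the least number of points that approximate a Gaussian vector in a Hilbert space with mean square error $\varepsilon^2$. Earlier results give the main term of $\ln n(\varepsilon)$. We find $n(\varepsilon)$ itself, up to a factor $1+o(1)$, for covariance operators with regular or almost regular spectral asymptotics. This includes tensor products such as the Brownian sheet with self-similar measures. We also settle the critical dimension conjecture of Luschgy and Pag\`es: an optimal $n$-point set spans a space of dimension of order $\ln n$, but the conjectured constant is wrong.
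\end{abstract}

\section{Introduction}

Let $X$ be a centered Gaussian vector in an infinite-dimensional separable Hilbert space. Its covariance operator $\mathcal T$ has eigenvalues $\lambda_1\geq\lambda_2\geq\dots>0$ and counting function $\cN(t)=\#\{j:\lambda_j>t\}$. The quantization error and the quantization number are
$$
e_n^2=\min_{\#\alpha\leq n}\E\min_{a\in\alpha}\|X-a\|^2,\qquad n(\varepsilon)=\min\{n:e_n\leq\varepsilon\}.
$$
A set $\alpha$ attaining the minimum is called optimal. The dimension $d(\alpha)$ of its linear span is the \emph{critical dimension}.

Our assumption on the spectrum is
\begin{equation}\label{A}
\cN(t)\asymp\frac{\ell(1/t)}{t^{1/p}}\quad(t\to+0),\qquad
\lim_{\delta\to+0}\limsup_{t\to+0}\frac{\cN((1-\delta)t)}{\cN(t)}=1,
\end{equation}
where $p>1$ and $\ell$ is slowly varying. It holds for \emph{almost regular} asymptotics
\begin{equation}\label{AR}
\cN(t)\sim t^{-1/p}\,\ell(1/t)\,s(\ln(1/t))
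\end{equation}
with a continuous positive periodic $s$, and for sums of such expressions. Spectra of this kind come from self-similar measures \cite{KL,SV}. They also come from tensor products, as shown by Karol', Nazarov and Nikitin \cite{KNN} for constant $s$ and by Rastegaev \cite{Ra} for periodic $s$.

Small deviations and quantization are two of the main uses of these spectral results. For small deviations, exact asymptotics are known for many processes, see the survey \cite{NP}. For quantization the theory has stayed at the logarithmic level. Put
$$
\cR(\theta)=\frac12\sum_j\ln^+\frac{\lambda_j}{\theta},\qquad \cD(\theta)=\sum_j\min(\lambda_j,\theta),
$$
and define $\theta_n$ by $\cR(\theta_n)=\ln n$. These functions parametrize the Shannon--Kolmogorov $\varepsilon$-entropy \cite{Ko}, and $e_n^2\geq\cD(\theta_n)$. Luschgy and Pag\`es \cite{LP04} and Dereich \cite{De} proved $e_n^2\sim\cD(\theta_n)$ for regular spectra. This determines the main term of $\ln n(\varepsilon)$. For discrete memoryless sources of growing block length the next, logarithmic, term is known \cite{ZYW}. We know of no infinite-dimensional Gaussian vector for which $n(\varepsilon)$ had been found even up to a bounded factor.

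For regular spectra Luschgy and Pag\`es also conjectured that the critical dimension is equivalent to $\cN(\theta_n)\sim\frac2p\ln n$, see \cite{LP04,LP14}. They proved logarithmic lower bounds and reported numerical support. To our knowledge, no upper bound of logarithmic order was known; the general bound is $n-1$.

We obtain the following results.
\begin{enumerate}
\item Under \eqref{A}, $n(\varepsilon)\sim\fC(\theta)e^{\cR(\theta)}$, where $\cD(\theta)=\varepsilon^2$ and $\fC$ is explicit (Theorem~\ref{T1}). For the Wiener process in $L_2(0,1)$ this reads
$$
n(\varepsilon)\sim\frac{2e^{\mu/2-\gamma}}{3\sqrt{\pi\mu}}\cdot\frac1\varepsilon\,\exp\Big(\frac{2}{\pi^2\varepsilon^2}\Big),
$$
where $\gamma$ is Euler's constant and $\mu\approx0.71$ is defined in \eqref{mu}.
\item The critical dimension has the conjectured order, but not the conjectured constant.
\begin{enumerate}
\item For every Gaussian vector, $d(\alpha)\leq\cN(\theta_n/38)$ (Theorem~\ref{T2}).
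\item Under \eqref{A}, $d(\alpha)\geq\cN((1-\delta_0)\theta_n)$ for some $\delta_0>0$ and all large $n$ (Theorem~\ref{T3}).
\end{enumerate}
\end{enumerate}

Several tools are classical. Identity \eqref{id} is the usual duality of rate-distortion theory, cf. \cite{KV}. The use of independent random points, which produces Euler's constant, goes back to Zador \cite{Za}. Inserting and deleting a point is the idea behind the micro--macro inequalities of \cite{GLP}. The new step is Lemma~\ref{gap}, which uses log-concavity to bound the cost of deleting a point. It implies that an optimal set can be thinned out at random at no more than the cost predicted by entropy. A strongly thinned set is nearly Poisson, so random sets are optimal even in the constant term.

Auxiliary facts are collected in \S2, and Voronoi cells are studied in \S3. The exact asymptotics is proved in \S4 and the critical dimension is treated in \S5. Examples, including tensor products, are given in \S6. The letter $C$ denotes positive constants, which may change from line to line.

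\section{Auxiliary facts}

We use coordinates $x_j$ in an eigenbasis $\mathbf e_j$ of $\mathcal T$, and write $\sP$ for the law of $X$. For a finite set $\alpha$ and $a\in\alpha$ put
$$
G_a(x)=\tfrac12\Big(\min_{b\in\alpha\setminus\{a\}}\|x-b\|^2-\|x-a\|^2\Big),\qquad F_a(t)=\sP(G_a\geq t).
$$
The Voronoi cell of $a$ is $C_a=\{G_a\geq0\}$, and $p_a=\sP(C_a)$. The point of $\alpha$ nearest to $X$ is denoted $\hat X$. Deleting $a$ increases half of the squared error by $r_a=\E\,G_a(X)_+$.

\begin{proposition}[\cite{LP02}]\label{LP}
Optimal sets exist and have exactly $n$ points. In an optimal set, $p_a>0$ and $a=\E[X\mid X\in C_a]$ for all $a$. Its span is spanned by eigenvectors of the $d(\alpha)$ largest eigenvalues of $\mathcal T$.
\end{proposition}

The function $G_a$ is a minimum of affine functions. So $F_a$ is log-concave by Pr\'ekopa's theorem \cite{Pr}. Consequently, for $s,h>0$,
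\begin{equation}\label{haz}
F_a(-s)\geq p_ae^{hs}\quad\Longrightarrow\quad F_a(t)\leq p_ae^{-ht}\ \ (t\geq0)\quad\Longrightarrow\quad r_a\leq p_a/h.
\end{equation}

\begin{lemma}\label{clt}
Let $\xi_j$ be independent standard normal variables, and let
$$
Y=(Y_0,\dots,Y_k)=m^{-1/2}\sum_j\big(a_j(\xi_j^2-1)+b_j\xi_j\big).
$$
Here the vectors $a_j,b_j$ depend on $m$, $|a_j|\leq C$, and $|a_{j,0}|\geq1/C$ for at least $m/C$ indices. Then for large $m$ the density of $Y_0$ has a bound depending only on $C$.

Suppose also that the covariances converge to those of a centered Gaussian vector $Y^\infty$. Then the density of $Y_0$ converges uniformly to that of $Y_0^\infty$. If $u_m\to u$, the law of $Y$ given $Y_0=u_m$ converges weakly to the law of $Y^\infty$ given $Y^\infty_0=u$.
\end{lemma}

\begin{proof}
The characteristic function of $Y$ at $\tau$ is at most $\prod_j(1+4\langle a_j,\tau\rangle^2/m)^{-1/4}$ in modulus. For fixed $\tau_1,\dots,\tau_k$ this has a majorant $C'(1+\tau_0^2)^{-1}$ independent of large $m$. If the covariances converge, its logarithm equals $-\frac12\operatorname{Var}\langle\tau,Y\rangle+O(m^{-1/2})$ for fixed $\tau$. Apply Fourier inversion in $\tau_0$, and then L\'evy's continuity theorem in the other variables.
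\end{proof}

We write $\E[f\,\delta(\zeta)]$ for the density of $\zeta$ at zero multiplied by $\E[f\mid\zeta=0]$.

Let $\sigma$ be a probability measure on $[0,1]$ with mean $\bar c<1$. In $L_2(\sigma)$ denote the independent variable by $c$, put $(f\otimes g)h=\langle g,h\rangle f$, and consider
$$
\sA=(I-c\otimes1)(I-1\otimes c),\qquad \sB=c(2-c)-c\otimes c.
$$
Then $0\leq\sB\leq I$, the operator $\sA$ is positive and invertible, and $\det\sA=(1-\bar c)^2$. Define
\begin{equation}\label{mu}
\mu=\min\Big\{1,\ \inf_g\frac{\langle\sA g,g\rangle}{\langle\sB g,g\rangle}\Big\}
=\min\Big\{1,\ \inf_g\frac{\int(g-\int cg\,d\sigma)^2d\sigma}{\int c(2-c)g^2d\sigma-(\int cg\,d\sigma)^2}\Big\}>0.
\end{equation}

\begin{lemma}\label{op}
If $\mu<1$, there is a function $g=(a+bc)/(1-\mu c(2-c))$ with $\sA g=\mu\sB g$ and $\langle\sB g,g\rangle=1$. If $\mu=1$, put $g=0$. The operator $\sK=\sA+(1-\mu)\,\sB g\otimes\sB g$ satisfies
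$$
\sK\geq\sB,\qquad\det\sK=(1-\bar c)^2/\mu,\qquad\tr(\sK^{-1}\sA-I)=\mu-1.
$$
As a function of $\sigma$, the number $\mu$ is weakly continuous at every measure without atoms.
\end{lemma}

\begin{proof}
On the hyperplane $\langle c,f\rangle=0$ we have $\langle\sA f,f\rangle=\|f\|^2\geq\langle\sB f,f\rangle$. So the spectrum of $\sA^{-1/2}\sB\sA^{-1/2}$ above $1$ is either empty or consists of the simple eigenvalue $1/\mu$. The equation $\sA g=\mu\sB g$ says that $(1-\mu c(2-c))g$ is affine. The operator $\sA^{-1/2}\sK\sA^{-1/2}$ equals $1/\mu$ on the corresponding eigenvector and $1$ on its orthogonal complement. This gives the three relations.

Continuous test functions show that $\mu$ is upper semicontinuous. Let $\sigma_k\to\sigma$ and $\mu(\sigma_k)\to\mu'<1$. Normalize the eigenfunctions by $a^2+b^2=1$. A subsequence of them converges uniformly, and the limit is nonzero in $L_2(\sigma)$ because $\sigma$ has no atoms. It is a test function showing that $\mu(\sigma)\leq\mu'$.
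\end{proof}

For a level $\theta$ put $m=\cN(\theta)$, $c_j=\theta/\lambda_j$ and $\sigma_\theta=\frac1m\sum_{j\leq m}\delta_{c_j}$. With $\bar c$ and $\mu$ computed for $\sigma_\theta$, define
\begin{equation}\label{C}
\fC(\theta)=(1-\bar c)\sqrt{\pi m/\mu}\;e^{\mu/2-\gamma}.
\end{equation}
Assumption \eqref{A} and Karamata's theorem give
\begin{equation}\label{size}
\cR(\theta)\asymp\cD(\theta)/\theta\asymp\cN(2\theta)\asymp m,\qquad \tr\mathcal T/\theta\leq m^C.
\end{equation}
They also show that the limit points of $\sigma_\theta$ as $\theta\to0$ have no atoms.

\section{Preliminary facts about Voronoi cells}

In \S3 and \S4 we assume \eqref{A}, take $\theta=\theta_n$, and rescale $X$ so that $\theta=1$. Thus $c_j=1/\lambda_j$, $\prod_{j\leq m}\lambda_j=n^2$ and $m\asymp\ln n$. Put $y=\ln^2m$ and
$$
\varphi_z(x)=\frac12\Big(\|x-z\|^2-\sum_{j\leq m}c_jx_j^2-\sum_{j>m}x_j^2\Big),\qquad\varphi_\alpha=\min_{a\in\alpha}\varphi_a .
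$$
Then $\E\min_a\|X-a\|^2=\cD+2\E\varphi_\alpha(X)$.

Let $\sP_z$ be the product measure with $x_j\sim N(z_j,1)$ for $j\leq m$ and $x_j\sim N(\lambda_jz_j,\lambda_j)$ for $j>m$. Comparing densities, we get
\begin{equation}\label{id}
ne^{-\varphi_z}\,\sP=w(z)\,\sP_z,\qquad w(z)=\exp\Big(-\frac12\sum_{j>m}(1-\lambda_j)z_j^2\Big)\leq1.
\end{equation}
Hence, if $\#\alpha\leq n$, then $\E e^{-\varphi_\alpha}\leq1$, and for arbitrary sets $E_a$
\begin{equation}\label{dom}
\Pb\{\varphi_\alpha(X)\leq y,\ X\in E_{\hat X}\}\leq e^y\max_a w(a)\sP_a(E_a).
\end{equation}
By Lemma~\ref{clt} and \eqref{size}, the density of $\varphi_z$ under $\sP_z$ is at most $Cm^{-1/2}$ for every $z$. So \eqref{id} also gives
\begin{equation}\label{tail}
\sP\big(\varphi_\alpha\leq\tfrac12\ln m+t\big)\leq Ce^t,\qquad t\in\mathbb R.
\end{equation}

\begin{lemma}\label{gap}
For fixed $K$, uniformly over all sets with $\#\alpha\leq n$,
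$$
\E\big[\min(G_{\hat X}(X),K);\ \varphi_\alpha(X)\leq y\big]\leq1+o(1).
$$
\end{lemma}

\begin{proof}
Put $\epsilon=m^{-3/4}$ and $s=\frac\epsilon2\sum_{j\leq m}(1-c_j)\asymp m^{1/4}$. Let $X'=X+\sqrt\epsilon\,\xi$, where $\xi$ is an independent standard Gaussian vector in the first $m$ coordinates. Define
$$
S_a=\Big\{x:\ \varphi_\alpha(x)\geq-y,\ \ |\varphi_a(x)-s|\leq m^{1/6},\ \ \sum_{j\leq m}(x_j-a_j)^2\leq m+m^{3/4}\Big\}.
$$
We claim that
\begin{equation}\label{inS}
\Pb\{\varphi_\alpha(X)\leq y,\ X'\notin S_{\hat X}\}\to0.
\end{equation}
Since $m\epsilon^2\to0$, the law of $X'$ is close to $\sP$ in total variation. As $\sP(\varphi_\alpha<-y)\leq e^{-y}$, this takes care of the first condition in $S_a$. By the argument giving \eqref{dom}, the third condition contributes at most $e^y\Pb\{(1+\epsilon)\chi_m^2>m+m^{3/4}\}\to0$. For the second, with $a=\hat X$,
$$
\varphi_a(X')=\varphi_a(X)+\sqrt\epsilon\sum_{j\leq m}(X_j-a_j-c_jX_j)\xi_j+\frac\epsilon2\sum_{j\leq m}(1-c_j)\xi_j^2 .
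$$
On the event $|\varphi_\alpha(X)|\leq y$, the coefficients of the middle sum have squared norm $O(m)$ in probability, by \eqref{size}. So the right side is $s+O(m^{1/8})$ in probability, and \eqref{inS} follows.

Let $q_a=\Pb\{\hat X=a,\ \varphi_\alpha(X)\leq y,\ X'\in S_a\}$. On $S_a$ the density of $\sP_a*N(0,\epsilon I_m)$ with respect to $\sP_a$ is at most
$$
\exp\Big(\frac{\epsilon(m+m^{3/4})}{2(1+\epsilon)}-\frac m2\ln(1+\epsilon)\Big)\leq e.
$$
Applying \eqref{id} twice, we obtain
$$
q_a\leq e^{y+1}\frac{w(a)}n\sP_a(S_a)\leq e^{y+1-s+m^{1/6}}\sP(S_a).
$$
On $S_a$ we have $G_a\geq\varphi_\alpha-\varphi_a\geq-s-2m^{1/6}$. Thus
$$
F_a(-s-2m^{1/6})\geq q_ae^{s-2m^{1/6}}.
$$
If $q_a\geq p_a/m$, then \eqref{haz} gives $r_a\leq(1+o(1))p_a$. These cells contribute at most $1+o(1)$ in total. By \eqref{inS}, the other cells meet $\{\varphi_\alpha\leq y\}$ in a set of probability at most $1/m+o(1)$.
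\end{proof}

Give the points of $\alpha$ independent standard exponential lifetimes, and let $\alpha_\tau$ be the set of points alive at time $\tau$. We put $\varphi_\varnothing=+\infty$.

\begin{lemma}\label{thin}
Let $\#\alpha\leq n$ and $\sP(\varphi_\alpha\leq y/2)\to1$. Then for fixed $K$ and $\tau$,
$$
\E\min(\varphi_{\alpha_\tau}-\varphi_\alpha,K)\leq\tau+o(1).
$$
\end{lemma}

\begin{proof}
Differentiate $\E[\min(\varphi_{\alpha_\tau}-\varphi_\alpha,K);\,\varphi_\alpha\leq y/2]$ in $\tau$. The integrand changes only when the living point nearest to $X$ dies, which happens at rate $1$. It then grows by at most $\min(G_{\hat X},K)$, computed for $\alpha_\tau$. It does not grow unless $\varphi_{\alpha_\tau}\leq y/2+K\leq y$. By Lemma~\ref{gap} the derivative is at most $1+o(1)$.
\end{proof}

\section{Exact asymptotics of quantization}

\begin{theorem}\label{T1}
Let \eqref{A} hold, and let $\fC$ be given by \eqref{C}. Then
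\begin{equation}\label{main}
e_n^2=\cD(\theta_n)+2\theta_n\big(\ln\fC(\theta_n)+o(1)\big),\qquad n\to\infty.
\end{equation}
Consequently, $n(\varepsilon)\sim\fC(\theta)e^{\cR(\theta)}$ as $\varepsilon\to0$, where $\cD(\theta)=\varepsilon^2$.
\end{theorem}

\begin{proof}
Passing to subsequences, we may assume that $\sigma_{\theta_n}\to\sigma$. From now on $\bar c,\mu,g,\sA,\sB,\sK$ refer to $\sigma$. By Lemma~\ref{op}, relation \eqref{main} means that for optimal $\alpha$
\begin{equation}\label{goal}
\E\varphi_\alpha=\tfrac12\ln\tfrac m2+L-\gamma+o(1),
\end{equation}
where
$$
L=\tfrac12\ln(2\pi e)+\ln(1-\bar c)+\tfrac12(\mu-1-\ln\mu).
$$
Steps 1--3 prove the upper estimate and Steps 4--6 the lower one. For a bounded piecewise continuous $k$ put
$$
v_j=c_jx_j^2-1,\qquad V(k)=(2m)^{-1/2}\sum_{j\leq m}k(c_j)v_j .
$$

\emph{Step 1. Random sets.} Let $Z$ have independent coordinates $Z_j\sim N(0,\lambda_j-1)$ for $j\leq m$, and $Z_j=0$ for $j>m$. Call its law $Q$. Given $Z$, let $X$ have the law $\sP_Z$. Then $X$ has the law $\sP$. By \eqref{id}, the law of $Z$ given $X=x$ is $Q_x=ne^{-\varphi_z(x)}Q(dz)$. Under $Q_x$ the coordinates are independent, with $z_j\sim N((1-c_j)x_j,1-c_j)$. Put
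$$
U(k)=\frac1{\sqrt{2m}}\sum_{j\leq m}k(c_j)(c_jZ_j^2-1+c_j),\qquad
\nu=\frac1{\sqrt{2m}}\sum_{j\leq m}\big((X_j-Z_j)^2-1\big),
$$
and $\zeta=\sqrt{2/m}\,\varphi_Z(X)=\nu-V(1)$. These variables converge jointly to a centered Gaussian family, which we denote by the same letters. In the limit $V$ is a white noise on $L_2(\sigma)$, and
\begin{equation}\label{model}
V(k)=U(k)+\langle c,k\rangle\nu+\Xi(k).
\end{equation}
Here $U,\nu,\Xi$ are independent, with covariances $(1-c)^2$, $1$ and $\sB$.

We have $\E[U(k)\mid X]=V((1-c)^2k)$ and $\E[\nu\mid X]=V(c)$, exactly as in the limit. The conditional covariances converge in probability to constants, by the law of large numbers, and hence to those of the limit family.

Let $h$ be a continuous function of finitely many $U(k)$, bounded and separated from zero, with $\E h=1$ in the limit. Let $Q^h$ be the probability measure proportional to $hQ$. Since $nQ=e^{\varphi_z}Q_x$, Lemma~\ref{clt} gives the convergence in distribution
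$$
nQ^h\{z:\varphi_z(X)\leq\tfrac12\ln\tfrac m2+t\}\to e^tf_h(V),\qquad f_h(V)=\E[h\,\delta(\zeta)\mid V].
$$
So, if $\alpha$ consists of $n$ independent points with the law $Q^h$, then
\begin{equation}\label{gumbel}
\varphi_\alpha(X)-\tfrac12\ln\tfrac m2\ \to\ \ln\mathcal E-\ln f_h(V)
\end{equation}
in distribution. Here $\mathcal E$ is an independent standard exponential variable, and $\E\ln\mathcal E=-\gamma$.

\emph{Step 2. Uniform integrability.} Put $q=V(1-c)$. Outside an event of probability $C\exp(-m^{1/5}/C)$ we have $\sum_{j\leq m}c_jx_j^2\leq2m$ and $|q|\leq m^{1/10}$. Fix such an $x$.

Under $Q_x$ the mean of $\varphi_z$ is $-q\sqrt{m/2}$. For $|\tau|\leq1/2$ the measure proportional to $e^{\tau\varphi_z}Q_x$ is Gaussian, and under it $\varphi_z$ has variance $\asymp m$. Given $|u|\leq\sqrt m$, choose $\tau$ so that the mean becomes $u$. By Lemma~\ref{clt} the tilted density at $u$ is at least $m^{-1/2}/C$. Undoing the tilt, we see that the density of $\varphi_z$ under $Q_x$ at $u$ is at least $m^{-1/2}e^{-Cq^2}/C$. Since $Q^h\geq Q/C$,
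$$
\Pb\{\varphi_\alpha>t\mid X=x\}\leq\exp\big(-m^{-1/2}e^{t-Cq^2}/C\big),\qquad0\leq t\leq\sqrt m.
$$
In particular, $\Pb\{\varphi_\alpha>\sqrt m\}$ decays faster than any power of $m$, while $\E(\varphi_\alpha)_+^4\leq m^C$. It follows that $(\varphi_\alpha-\frac12\ln m)_+$ is bounded in $L_2$. By \eqref{gumbel},
$$
\limsup\big(\E\varphi_\alpha-\tfrac12\ln\tfrac m2\big)\leq-\gamma-\E\ln f_h(V).
$$

\emph{Step 3. The choice of $h$.} The operator $\sK-\sB\geq0$ has the form $(1-c)^2+F$, where $F$ has finite rank and its range consists of continuous functions. Let $\Pi$ be multiplication by the indicator of $[0,1-\eta]$, and put
$$
\mathsf M=(1-c)^2+(1-\eta)\Pi F\Pi\ \geq\ \eta(1-c)^2 .
$$
The centered Gaussian law with covariance $\mathsf M$ has a continuous density $h$ with respect to the law of $U$. This density depends on finitely many $U(k)$.

Under the reweighted law, $V-c\nu$ is independent of $\nu$ and has covariance $\sK_\eta=\sB+\mathsf M$. The function $f_h$ is the joint density of $(V,\nu)$, relative to white noise times Lebesgue measure, at $\nu=V(1)$. For white noise $V$, the covariance of $V-cV(1)$ is $\sA$. The operators $\sK_\eta$ and $\sA$ differ from $I$ by finite rank, so the formula for a Gaussian density gives
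$$
-\E\ln f_h=\tfrac12\ln(2\pi e)+\tfrac12\ln\det\sK_\eta+\tfrac12\tr(\sK_\eta^{-1}\sA-I).
$$
As $\eta\to0$, $\sK_\eta\to\sK$ in trace norm, and the right side tends to $L$ by Lemma~\ref{op}.

To meet the conditions of Step 1, replace $h$ by a multiple of $\min(h,H)+\eta$. By monotone convergence, for large $H$ this increases $-\E\ln f_h$ by at most $2\eta$. The upper estimate in \eqref{goal} is proved.

\emph{Step 4. Good points.} Now let $\alpha$ be optimal. The upper estimate and $\E e^{-\varphi_\alpha}\leq1$ give $\sP(\varphi_\alpha\leq y/2)\to1$. Let $J=\{j>m:\lambda_j>1-m^{-1/4}\}$. By \eqref{A}, $\#J=o(m)$.

Consider four bounded sequences of weights $k_j$: the indicator of $J$, and $c_jg(c_j)^i\mathbf 1_{j\leq m}$ for $i=0,1,2$. Call $z$ \emph{good} if $w(z)\geq e^{-2y}$ and $|\sum_jk_j\E_{\sP_z}v_j|\leq m^{4/5}$ for these four sequences.

We claim that $\hat X$ is good with probability tending to $1$. By \eqref{dom}, the first condition fails with probability $o(1)$. For the second, split the weights into positive and negative parts, and assume $k_j\geq0$. The seminorm $|x|_k=(\sum k_jc_jx_j^2)^{1/2}$ is a Lipschitz function, with a bounded constant, of a standard Gaussian vector. This is true both under $\sP$ and under $\sP_z$. So it differs from its root mean square by more than $m^{1/4}$ with probability at most $Ce^{-\sqrt m/C}$. By \eqref{dom}, with probability tending to $1$ the root mean squares under $\sP$ and $\sP_{\hat X}$ differ by at most $2m^{1/4}$. Their squares then differ by $O(m^{3/4})$, which proves the claim.

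\emph{Step 5. A barrier.} Let $\mathfrak n_\mu$ be the density of $N(0,\mu)$. Put
$$
S_1=V(1)+\frac1{\sqrt{2m}}\sum_{j\in J}v_j,\quad S_2=V(g)-\langle c,g\rangle S_1,\quad
\Phi=\frac{1-\bar c}{\mathfrak n_1(S_1)}\cdot\frac{\mathfrak n_\mu(S_2)}{\mathfrak n_1(S_2)}.
$$
If $\mu=1$, the last factor is $1$. Otherwise, under $\sP$ the limit variances of $S_1$ and $S_2$ are $1$ and $\mu$. In both cases $\E\ln\Phi=L$ for the limit law.

Fix $\eta>0$. Take a continuous compactly supported cutoff $0\leq\chi(S_1,S_2)\leq1$, and put
$$
\varphi^*=\tfrac12\ln\tfrac m2+\ln(\chi\Phi+\eta).
$$
We can choose $\chi$ so that $\E\varphi^*\geq\frac12\ln\frac m2+L-\eta$ for large $n$. We claim that for fixed $t$, uniformly over good $z$,
\begin{equation}\label{bar}
n\,\sP(\varphi_z\leq\varphi^*+t)\leq(1+C\eta)e^t+o(1),
\end{equation}
with $C$ independent of $\eta$ and $\chi$.

Take a sequence of good points $z$ and work under $\sP_z$. Put $\zeta=\sqrt{2/m}\,\varphi_z$ and $\nu=\zeta+S_1$. Then
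$$
\sqrt{2m}\,\nu=\sum_{j\leq m}\big((x_j-z_j)^2-1\big)+\Big[\sum_{j>m}(z_j^2-2z_jx_j)+\sum_{j\in J}v_j\Big].
$$
An index $j\in J$ contributes $(1-\lambda_j)z_j^2$ to the mean of the bracket. Any other $j>m$ contributes at most $z_j^2\leq m^{1/4}(1-\lambda_j)z_j^2$ in modulus. So the mean is $O(m^{1/4}y)=o(\sqrt m)$. The variance of the bracket, and that of $\sum_Jv_j$, is $O(\#J+\sum_{j>m}z_j^2)=o(m)$.

For $j\leq m$ the variance of $v_j$ is $2c_j(2-c_j)+4c_j\E_{\sP_z}v_j$, and its covariance with $(x_j-z_j)^2$ is $2c_j$. Since $z$ is good, $(\nu,S_1,V(g))$ is asymptotically Gaussian of the form
$$
\big(\nu,\ \ \bar c\,\nu+\Xi(1)+u_1,\ \ \langle c,g\rangle\nu+\Xi(g)+u_2\big).
$$
Here $\nu$ and $\Xi$ are as in \eqref{model}, and $u_1,u_2$ are numbers depending on $z$. We may assume that they converge in $[-\infty,\infty]$.

By \eqref{id}, the left side of \eqref{bar} is at most $\E_{\sP_z}[e^{\varphi_z};\varphi_z\leq\varphi^*+t]$. If $u_1$ is infinite, this tends to $0$ by Lemma~\ref{clt}. Otherwise its upper limit is at most $e^t\E[(\chi\Phi+\eta)\delta(\zeta)]$, computed for the limit law. The term with $\eta$ gives at most $C\eta e^t$. The term with $\chi$ vanishes if $u_2$ is infinite.

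Let $u_1,u_2$ be finite. Then $\zeta=(1-\bar c)\nu-\Xi(1)-u_1$, and on $\{\zeta=0\}$ we have $S_1=\nu$ and $S_2=\Xi(g)+u_2$. If $\mu<1$, the variable $\Xi(g)$ is standard normal. Integrating over $\nu$ first, we get
$$
\E[\Phi\,\delta(\zeta)]=\E\,\frac{\mathfrak n_\mu}{\mathfrak n_1}\big(\Xi(g)+u_2\big)=e^{-(1-\mu)u_2^2/2}\leq1 .
$$
This proves \eqref{bar}.

\emph{Step 6. Thinning.} Let $\beta$ be the set of good points of $\alpha$. By Step 4, $\varphi_\beta=\varphi_\alpha$ with probability tending to $1$. Put $u_\tau=\varphi_{\beta_\tau}-\varphi^*$. The function $\varphi^*-\frac12\ln m$ is bounded. So by \eqref{tail} the negative parts of $\varphi_\alpha-\varphi^*$ and of $u_\tau$ have uniformly exponential tails. Hence, for fixed $K$,
$$
\E(\varphi_\alpha-\varphi^*)\geq\E\min(u_0,K)-o(1).
$$
Next,
$$
\min(u_\tau,K)\leq\min(u_0,K)+\min(u_\tau-u_0,2K)+(-K-u_0)_+,
$$
and Lemma~\ref{thin} gives
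$$
\E(\varphi_\alpha-\varphi^*)\geq\E\min(u_\tau,K)-\tau-C(\eta,\chi)e^{-K}-o(1).
$$
Let $N_t$ be the number of $a\in\beta$ with $\varphi_a(X)\leq\varphi^*(X)+t$, and let $\rho=-\ln(1-e^{-\tau})$. By Jensen's inequality and \eqref{bar},
$$
\Pb\{u_\tau>t\}=\E e^{-\rho N_t}\geq\exp\big(-\rho(1+C\eta)e^t\big)-o(1).
$$
So in the limit $u_\tau$ stochastically dominates $\ln\mathcal E-\ln(\rho(1+C\eta))$. Letting $n\to\infty$ and then $K\to\infty$, we obtain
$$
\liminf\E(\varphi_\alpha-\varphi^*)\geq-\gamma-\ln(\rho e^\tau)-\ln(1+C\eta).
$$
Since $\rho e^\tau\to1$ as $\tau\to\infty$ and $\eta$ is arbitrary, \eqref{goal} follows.

It remains to invert \eqref{main}, in the original scale. Let $\cD(\theta)=\varepsilon^2$, fix $t\in\mathbb R$, and take $n=\lfloor\fC(\theta)e^{\cR(\theta)+t}\rfloor$. Then $\theta_n/\theta=1+O(m^{-1}\ln m)$, and $\fC(\theta_n)\sim\fC(\theta)$ by \eqref{A} and Lemma~\ref{op}. Since $d\cD=-2\theta\,d\cR$, relation \eqref{main} gives $e_n^2=\varepsilon^2-2\theta(t+o(1))$. Taking small $t$ of either sign completes the proof.
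\end{proof}

\begin{remark}
The proof shows that $(1+o(1))n(\varepsilon)$ independent points with a suitable common law already achieve the error $\varepsilon$.
\end{remark}

\section{The critical dimension}

For an optimal set $\alpha$ with $n\geq2$ points, consider the largest gain from inserting one point,
$$
\varkappa=\sup_z\tfrac12\,\E\big(\|X-\hat X\|^2-\|X-z\|^2\big)_+ .
$$
Deleting $a$ does not decrease this gain, and replacing $a$ by $z$ cannot reduce the error. Hence
\begin{equation}\label{exch}
\varkappa\leq r_a\qquad\text{for all }a\in\alpha.
\end{equation}

\begin{theorem}\label{T2}
For any Gaussian vector $X$ as in \S1, with no assumption on the spectrum, and any optimal set with $n\geq2$ points, $d(\alpha)\leq\cN(\theta_n/38)$.
\end{theorem}

\begin{proof}
Let $b$ have the heaviest cell, so that $p_b\geq1/n$. Condition on $X\in C_b$. The variables $\xi_k=X_k-b_k$ are then centered. Put $\rho=\sup_k\E|\xi_k|$.

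The conditional law has relative entropy $\ln(1/p_b)\leq\ln n$ with respect to the product measure $\sP$. This is at least the sum of the relative entropies of the coordinates. The differential entropy of $\xi_k$ is at most $\ln(2e\rho)$. Therefore
$$
\ln n\geq\sum_k\Big(\tfrac12\ln(2\pi\lambda_k)-\ln(2e\rho)\Big)_+=\cR(2e^2\rho^2/\pi),
$$
and $\rho^2\geq\pi\theta_n/(2e^2)$.

Choose the sign of $\mathbf e_k$ so that $\xi_k>0$ with conditional probability at most $1/2$. Insert $z=b+t\mathbf e_k$ with $t=\E|\xi_k|$. The gain is at least $p_b\E[t\xi_k-t^2/2;\,\xi_k>0]\geq p_bt^2/4$. Thus
\begin{equation}\label{kap}
\varkappa\geq\frac{\pi}{8e^2}\,\theta_np_b .
\end{equation}

Now suppose that $\mathbf e_j$ is not orthogonal to $\alpha$. Take $a\in\alpha$ with the largest $|a_j|$, and assume $a_j>0$. For $t>0$ we have $G_a(x+t\mathbf e_j)\leq G_a(x)+2a_jt$. The Cameron--Martin formula, Jensen's inequality and Proposition~\ref{LP} give
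$$
F_a(-2a_jt)\geq\Pb\{X+t\mathbf e_j\in C_a\}\geq p_a\exp\Big(\frac{ta_j}{\lambda_j}-\frac{t^2}{2\lambda_j}\Big).
$$
Apply \eqref{haz} and let $t\to0$. We get $r_a\leq2\lambda_jp_a\leq2\lambda_jp_b$. Together with \eqref{exch} and \eqref{kap} this gives $\lambda_j\geq\pi\theta_n/(16e^2)>\theta_n/38$.
\end{proof}

\begin{theorem}\label{T3}
Under \eqref{A} there is $\delta_0>0$ such that, for all large $n$, every optimal set satisfies $d(\alpha)\geq\cN((1-\delta_0)\theta_n)$.
\end{theorem}

\begin{proof}
Suppose that $d(\alpha)<\cN((1-\delta_n)\theta_n)$ along a subsequence, with $\delta_n\to0$. Put $m=\cN((1-\delta_n)\theta_n)-1$ and rescale so that $(1-\delta_n)\theta_n=1$. By Proposition~\ref{LP} we may assume $\alpha\subset\mathbb R^m$. Also $\lambda_{m+1}>1$ and $\frac12\sum_{j\leq m}\ln\lambda_j=\ln n+o(m)$.

We work in $\mathbb R^m$, with $c_j=1/\lambda_j$, $|x|_*^2=\sum c_jx_j^2$ and $\varphi_z=\frac12(\|x-z\|^2-|x|_*^2)$. Let $\sP^v$ be the law of $\sqrt v\,X$. As in \eqref{id},
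\begin{equation}\label{id2}
ne^{-\varphi_z/v}\,\sP^v=e^{o(m)}N(z,vI).
\end{equation}
Put $I_2=\{j\leq m:\lambda_j\geq2\}$ and $T=\sum_{j\leq m}(1-c_j)$. By \eqref{size}, $\#I_2\asymp T\asymp m$.

\emph{Step 1. All cells have almost equal weight.} For every event $E$ we have $\E[\|X\|^2\mid E]\leq C\tr\mathcal T\cdot\ln(e/\Pb(E))$. Let $p_a\leq1/2$, and let $b$ have the heaviest of the other cells. Then $\|b\|^2\leq m^C$ and $G_a(x)\leq\|x\|^2+\|b\|^2$. So $r_a\leq m^Cp_a\ln(e/p_a)$. Comparing with \eqref{exch} and \eqref{kap}, and then taking the lightest cell, we find
\begin{equation}\label{w}
\min_ap_a\geq e^{-o(m)}/n,\qquad\varkappa\leq e^{o(m)}/n.
\end{equation}

\emph{Step 2. Insertion along the unused direction.} For $z\in\mathbb R^m$ and $s\geq1$, insert $z+\sqrt{2s}\,\mathbf e_{m+1}$. The gain is at least $1$ if $\varphi_z\leq\varphi_\alpha+s$ and $\sqrt{2s}\,X_{m+1}\geq2s+1$. These events are independent, and the second has probability at least $e^{-s}/(C\sqrt s)$. By \eqref{w},
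$$
\sP(\varphi_z\leq\varphi_\alpha+s)\leq\min(1,e^{s+o(m)}/n).
$$
Split the range of $\varphi_z$ into unit intervals and use \eqref{id2} with $v=1$. For all $z$ and $t$ we get
$$
N(z,I)\{\varphi_\alpha\geq t,\ \varphi_z\geq t\}\leq e^{-t+o(m)}.
$$
Now let $X'=Z+Y$ with independent $Z$ and $Y\sim N(0,\operatorname{diag}\omega_j)$. Let $\Lambda$ be the logarithm of the density of the law of $Y$ with respect to $N(0,I)$. Then
\begin{equation}\label{kkt}
\Pb\{\varphi_\alpha(X')\geq t\}\leq\Pb\{\|Y\|^2-|X'|_*^2<2t\}+\Pb\{\Lambda(Y)>t/2\}+e^{-t/2+o(m)}.
\end{equation}
We apply this twice, choosing a Gaussian $Z$ so that $X'$ has the required law.

First let $X'$ have the law $\sP$, with $\omega_j=1+\tau$ on $I_2$ and $\omega_j=1$ elsewhere. Then $\|Y\|^2-|X'|_*^2$ has mean $\tau\#I_2$, and $\E\Lambda\leq\tau^2m/4$. For small fixed $\tau$, the tail bounds for $\chi^2$ variables give
\begin{equation}\label{K1}
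\sP(\varphi_\alpha\geq\tau^2m)\leq e^{-\tau^2m/C+o(m)}.
\end{equation}

Next let $X'$ have the law $\sP^v$ with $v=1-\delta$, and take $\omega_j=\min(1,v\lambda_j)\geq v$. The mean of $\|Y\|^2-|X'|_*^2$ is at least $\delta\#I_2$, and $\E\Lambda\leq C\delta^2\#\{j\leq m:\lambda_j<1/v\}$. By \eqref{A}, this last count is an arbitrarily small fraction of $m$ when $\delta$ is small. So for every $\eta>0$ and all sufficiently small fixed $\delta$, Chebyshev's inequality gives
\begin{equation}\label{K2}
\sP^v(\varphi_\alpha\geq\eta\delta^2m)\to0.
\end{equation}

\emph{Step 3. Few points have a small norm.} Let $\beta=\{b\in\alpha:|b|_*^2\leq(1-\delta/2)T\}$. For $b\in\beta$ the mean of $|x|_*^2$ under $N(b,I)$ is at most $m-\delta T/2$. Under $\sP$ the mean is $m$. The norm $|\cdot|_*$ is $1$-Lipschitz, so for large $n$ Gaussian concentration gives
$$
N(b,I)\{|x|_*^2\geq m-\delta T/4\}+\sP\{|x|_*^2<m-\delta T/4\}\leq e^{-\delta^2m/C_1}.
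$$
Use \eqref{id2} on $C_b\cap\{\varphi_\alpha<\tau^2m\}$, with $\tau^2=\delta^2/(2C_1)$, and use \eqref{K1} on the rest. We obtain $\sum_{b\in\beta}p_b\leq e^{-\delta^2m/C_2+o(m)}$. By \eqref{w},
\begin{equation}\label{few}
\#\beta\leq ne^{-\delta^2m/C_2+o(m)}.
\end{equation}
The constants $C_1,C_2$ do not depend on $\delta$.

\emph{Step 4. The contradiction.} By \eqref{K2}, the set
$$
\Omega=\{\varphi_\alpha<\eta\delta^2m,\ \ |x|_*^2\leq vm+\delta T/4\}
$$
has $\sP^v(\Omega)\to1$. For $b\notin\beta$ the mean of $|x|_*^2$ under $N(b,vI)$ exceeds $vm+\delta T/2$. So $N(b,vI)(\Omega)\leq e^{-\delta^2m/C_3}$, with $C_3$ independent of $\delta$. Summing \eqref{id2} over the cells and using \eqref{few}, we get
$$
\sP^v(\Omega)\leq e^{2\eta\delta^2m+o(m)}\big(e^{-\delta^2m/C_2}+e^{-\delta^2m/C_3}\big).
$$
Choose $\eta$ small in terms of $C_2$ and $C_3$, and then choose $\delta$. The right side tends to zero, which is a contradiction.
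\end{proof}

\section{Examples and tensor products}

\begin{example}\label{E1}
Let the spectrum be regular, that is, let $s$ in \eqref{AR} be constant. Then $\sigma_\theta$ converges to the measure with distribution function $c^{1/p}$. We have $\bar c\to1/(p+1)$ and $m\sim2\cR/p$. Denote by $\mu_p$ the number \eqref{mu} for this measure. Theorem~\ref{T1} gives
\begin{equation}\label{reg}
n(\varepsilon)\sim\frac{\sqrt{2\pi p/\mu_p}}{p+1}\,e^{\mu_p/2-\gamma}\,\sqrt{\cR}\,e^{\cR},
\end{equation}
where $\cR$ is the $\varepsilon$-entropy of $X$. Theorems~\ref{T2} and \ref{T3} give, for any optimal sets $\alpha_n$,
$$
\frac2p<\liminf\frac{d(\alpha_n)}{\ln n}\leq\limsup\frac{d(\alpha_n)}{\ln n}\leq38^{1/p}\cdot\frac2p .
$$
So the conjecture $d(\alpha_n)\sim\frac2p\ln n$ fails for every regular spectrum with $p>1$.
\end{example}

\begin{example}
For the Wiener process $\lambda_j=(\pi(j-\frac12))^{-2}$. Put $\theta=(\pi M)^{-2}$. Stirling's formula and the midpoint rule give
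$$
\cR=M-\tfrac12\ln2+O(M^{-1}),\qquad\cD=\frac2{\pi^2M}+O(M^{-3}).
$$
Substituting these into \eqref{reg} with $p=2$, we obtain the formula stated in \S1, with $\mu=\mu_2$. The approximate value quoted there comes from solving the eigenvalue equation of Lemma~\ref{op} numerically.
\end{example}

\begin{example}
Consider the Brownian sheet $W_1\otimes\dots\otimes W_k$ on the unit cube. For Lebesgue measure its spectrum is regular with $p=2$ \cite{KNN}. So \eqref{reg} holds with the same constant as for the Wiener process, in every dimension $k$.

Now take a product of self-similar measures of Cantor type. By \cite[\S\S4--5]{Ra}, the spectrum has the form \eqref{AR}, where $\ell$ is a power of the logarithm. Theorems~\ref{T2} and \ref{T3} give $d(\alpha_n)\asymp\ln n$. Moreover,
$$
\sigma_\theta([0,c])=c^{1/p}\,\frac{s(\ln(c/\theta))}{s(\ln(1/\theta))}+o(1).
$$
Therefore
$$
n(\varepsilon)\sim\Psi(\ln(1/\theta))\sqrt{\cR(\theta)}\,e^{\cR(\theta)},\qquad\cD(\theta)=\varepsilon^2,
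$$
where $\Psi$ is continuous, positive, and has the period of $s$. If two of the leading factors have incommensurable periods, then $s$ is constant \cite{Ra}, and \eqref{reg} holds.
\end{example}

\begin{remark}
We have not determined the limit of $d(\alpha_n)/\ln n$, and we do not know whether it exists. The random sets in the proof of Theorem~\ref{T1} use only $\cN(\theta_n)$ directions. So the further directions that every optimal set must use reduce the squared error by only $o(\theta_n)$.
\end{remark}

\end{document}
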